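\documentclass[aps,pre,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Percolation in weakly clustered geometric networks: an asymptotically exact threshold for every degree distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bond percolation threshold of geometric networks is determined in the limit of weak clustering, $\beta\to1$, with loops of all lengths taken into account. The Molloy-Reed condition is replaced by a nonlinear flow along the degree axis. We prove that this flow gives the threshold with vanishing relative error, in every dimension and uniformly over degree distributions, provided the threshold is not exponentially small in $1/(\beta-1)$. For a pure power law with exponent $\gamma=3$, where conditions based on the second moment predict no threshold, we obtain $p_c\sim\frac{27}{64}(\beta-1)/\av{k}$. The crossover to the classical result takes place at $\gamma-3$ of order $\beta-1$.
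\end{abstract}

\maketitle

\section{Introduction}

Percolation on complex networks is usually studied by replacing the surroundings of a vertex with a branching tree. If each edge of an uncorrelated network is kept with probability $p$, this gives the Molloy-Reed threshold $p_c=\av{k}/\av{k(k-1)}$~\cite{MR}. Serrano and Bogu\~n\'a~\cite{SB} extended the argument to networks with weak transitivity, those whose clustering coefficient satisfies $\bar c(k)<(k-1)^{-1}$. In their condition, clustering changes the finite number that $\av{k(k-1)}/\av{k}$ has to exceed. They concluded that scale-free networks with $2<\gamma\le3$ still have no threshold. Their derivation neglects loops longer than triangles. Exact solutions were later found for networks made of finite motifs that meet at single vertices~\cite{Newman,Miller,KN}. For general networks there are spectral lower bounds~\cite{KNZ,HP,Zhang} and message passing approximations~\cite{CN,WD}.

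The standard ensemble with overlapping loops of all lengths is the geometric one. It appears as the $\mathbb S^D$ model~\cite{SKB}, as random hyperbolic graphs~\cite{Krioukov} and, with minor changes, as scale-free percolation~\cite{DHH,DW}. Its clustering is controlled by a parameter $\beta$ and vanishes as $\beta\downarrow1$~\cite{Krioukov,Kolk}. The threshold is known to be zero for $\gamma<3$ and positive for $\gamma>3$~\cite{DHH,DW}. The work closest to ours is that of Gracar, L\"uchtrath and M\"orters~\cite{GLM}, who proved that it is positive also at $\gamma=3$ and gave an explicit lower bound. Hyperbolic graphs at zero temperature likewise have a nontrivial transition at $\gamma=3$~\cite{BFM,FM}. For homogeneous degrees, Penrose~\cite{Penrose} showed that branching theory becomes exact when connections are spread out. To our knowledge, no result locates the threshold of weakly clustered geometric networks when the second moment of the degrees diverges.

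In this paper we locate it. We derive a closed equation for a running branching ratio, and we prove matching lower and upper bounds showing that it gives $p_c$ up to a factor that tends to one as $\beta\to1$. The equation agrees with branching theory for a fixed distribution of finite variance, but departs from it at leading order near $\gamma=3$, however weak the clustering. We end by solving it at $\gamma=3$.

\section{Percolation in weakly clustered geometric networks}
\label{sec:condition}

\subsection{The ensemble}

The vertices form a Poisson process of unit density in $\mathbb R^D$. Each carries an independent hidden degree $\kappa\ge\kappa_0>0$, drawn from a density $P(\kappa)$ of finite mean. We call a vertex heavier than another if its hidden degree is larger. Let $r$ be the volume of a ball whose radius is the distance between two vertices. Pairs are linked independently with probability
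\begin{equation}
f(t)=\frac1{1+t^\beta},\qquad t=\frac{r}{\mu\kappa\kappa'},\qquad
\mu=\frac1{I\av\kappa},\qquad I=\int_0^\infty f(t)\,dt=\frac{\pi/\beta}{\sin(\pi/\beta)}.
\end{equation}
We write $\ep=\beta-1$ and take $0<\ep\le1/2$. Then $1\le\ep I\le2$, and $\ep I\to1$ as $\ep\to0$. Each edge is kept with probability $p$, and $p_c$ is the infimum of the values of $p$ for which an infinite cluster has positive probability.

Expected numbers of subgraphs are computed with the Mecke formula~\cite{LP}: one multiplies the probabilities of the edges and integrates each free vertex against $dx\,P(\kappa)d\kappa$. In particular, the degree of a vertex is Poisson with mean $\kappa$, so $\av k=\av\kappa$. Its neighbors have hidden degrees with density $\kappa'P(\kappa')/\av\kappa$, whatever the value of $\kappa$.

Small $\ep$ means weak clustering. Let $c(\kappa)$ be the probability that two neighbors of a vertex are linked. Apply Young's convolution inequality, with the $L^2$ norm on the two edges at that vertex and the $L^1$ norm on the third. Since $\int f^2\le2$, we get
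\begin{equation}
c(\kappa)\le\frac{2\mu^2I\av{\kappa^{3/2}}^2}{\kappa}\le\frac{2\ep\av{\kappa^{3/2}}^2}{\av\kappa^2\,\kappa}.
\label{clust}
\end{equation}

\subsection{Counting paths without detours}

We define the \emph{height} of a vertex, the \emph{level} of a pair of vertices, and a measure on heights by
\begin{equation}
h=\ep\ln\frac{\kappa}{\kappa_0},\qquad m=\ep\ln\frac{r}{\mu\kappa_0^2},\qquad
\rho(dh)=\frac{p\,\kappa^2P(\kappa)\,d\kappa}{\av\kappa}.
\end{equation}
In these variables $t=e^{(m-h-h')/\ep}$. From $f\le t^{-\beta}$ and $\ep I\ge1$ we obtain
\begin{equation}
\int_{\text{level}>m}pf(t)\,dx'\le\frac{p\kappa\kappa'}{\av\kappa}\min\{1,e^{h+h'-m}\}.
\label{tail}
\end{equation}

For small $\ep$, the edges of a path have very different lengths, and the longest edge between two of its vertices sets their distance. If the level of that edge is below the sum of their heights, the two vertices are already within range of each other, and the stretch between them is a redundant detour. This picture only motivates the next definition and is not used in the proofs.

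A \emph{chain} is a sequence $(h_1,m_1,h_2,\dots,m_{n-1},h_n)$ of $n\ge1$ vertex heights separated by edge levels. It is \emph{admissible} if
\begin{equation}
\max_{i\le l<j}m_l\ge h_i+h_j\qquad\text{for all }i<j.
\label{adm}
\end{equation}
Its weight is $\prod_ie^{2h_i}\rho(dh_i)\prod_le^{-m_l}dm_l$. Ties have zero weight and will be ignored. The \emph{top} of a chain is its highest vertex. Two rules follow from Eq.~(\ref{adm}).
\begin{itemize}
\item[(A)] Cut a chain at its highest level $m$, leaving halves with tops at heights $H_1$ and $H_2$. The chain is admissible exactly when both halves are admissible and $m\ge H_1+H_2$.
\item[(B)] A chain is admissible exactly when the two parts running from its top to its ends are admissible.
\end{itemize}

Let $Y(m,H)$ be the total weight of admissible chains with heights at most $H$ and levels at most $m$, and set
\begin{equation}
y(H)=e^{-2H}Y(2H,H).
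\end{equation}
This is a power series in $p$ with finite nonnegative coefficients. We denote by $y_n$ the term with $n$ vertices, and by $y_{\le n}$ the sum of the first $n$ terms. The identities below hold order by order, and hence also for the sums, which may be infinite. The first term is
\begin{equation}
y_1(H)=\int_0^He^{-2(H-h)}\rho(dh),\qquad\text{so that}\qquad\rho([H-1,H])\le e^2y_1(H).
\label{y1}
\end{equation}
It is also useful to write $e^{-2H}$ times the weight of a chain as
\begin{equation}
e^{h_1+h_n-2H}\prod_i\rho(dh_i)\prod_le^{h_l+h_{l+1}-m_l}dm_l.
\label{norm}
\end{equation}
For admissible chains, each factor in the last product integrates to at most one.

The sum over chains can be closed in three steps. First, an edge of level above $2H$ satisfies every constraint among vertices of height at most $H$. Cutting at all such edges gives, for $m\ge2H$,
\begin{equation}
Y(m,H)=e^{2H}y(H)\,g_{m-2H}\big(y(H)\big),\qquad
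g_s(y)=\sum_{j\ge0}\big[y(1-e^{-s})\big]^j.
\label{Y}
\end{equation}

Second, for $H\le h$, consider admissible chains that start at height $h$, have all other heights below $H$, and have levels at most $m$. Let $\Lambda(h,H,m)$ be their weight with the factor of the first vertex omitted. Rule (A) gives
\begin{equation}
\Lambda(h,H,m)=1+\int_{-\infty}^me^{-m'}\Lambda(h,H,m')\,Y\big(m',\min\{H,m'-h\}\big)\,dm'.
\end{equation}
Thus $\ln\Lambda$ is the integral of $e^{-m'}Y$. Take $H=h$, split the integral at $m'=2h$, and use Eq.~(\ref{Y}) in both parts. For $m\ge2h$ the result is
\begin{equation}
\Lambda(h,h,m)=L(h)\,g_{m-2h}\big(y(h)\big),\qquad
\ln L(h)=\int_0^he^{-s}\,y(h-s)\,g_s\big(y(h-s)\big)\,ds.
\label{L}
\end{equation}
In particular, if $y\le\bar y<1$ everywhere, then
\begin{equation}
L(h)\le(1-\bar y)^{-1},\qquad\Lambda(h,h,\infty)\le(1-\bar y)^{-2}.
\label{Lbound}
\end{equation}

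Third, rule (B) gives $Y(m,H)=\int_0^He^{2h}\Lambda(h,h,m)^2\rho(dh)$. At $m=2H$ this reads
\begin{equation}
y(H)=\int_0^He^{-2(H-h)}\Big[L(h)\,g_{2(H-h)}\big(y(h)\big)\Big]^2\rho(dh).
\label{closed}
\end{equation}
Equations (\ref{L}) and (\ref{closed}) are a closed system. The right-hand side of Eq.~(\ref{closed}) increases with $y$ and raises the order in $p$ by one. Iteration from zero therefore converges to the chain sum. It follows that $y$ is the smallest nonnegative solution, and that it lies below any nonnegative function which the right-hand side does not increase.

\subsection{The percolation condition}

While $y<1$ we may differentiate $Y(2H,H)$ with respect to $H$. Equation (\ref{Y}) gives $\partial_mY=e^{-m}Y^2$, and in terms of the hidden degree we find
\begin{equation}
\frac{dy}{d\ln\kappa}=L^2\,\frac{p\,\kappa^3P(\kappa)}{\av\kappa}-2(\beta-1)\,y(1-y),\qquad y|_{\kappa=\kappa_0}=0.
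\label{flow}
\end{equation}
For $\beta=1$ one has formally $L=1$, and $y$ accumulates the usual branching ratio $p\av{\kappa^2}/\av\kappa$. For $\beta>1$ the last term discounts the contribution of vertices much lighter than $\kappa$. We define
\begin{equation}
p_*=\sup\{p\ge0:\ y(H)\le1\text{ for all }H\}.
\end{equation}
The main result is that $p_*$ is the percolation threshold in the limit of weak clustering.

\medskip
\noindent\textbf{Theorem.} \emph{For every $\eta\in(0,1)$ and $D\ge1$ there is $\ep_0>0$ such that the following holds for all $0<\ep\le\ep_0$, all $\kappa_0$, all densities $P$ of finite mean and all $p\in(0,1]$.}
\begin{itemize}
\item[(a)] \emph{If $p\le(1-\eta)p_*$ and $\ep\ln(1/p)\le\ep_0$, then almost surely all clusters are finite.}
\item[(b)] \emph{If $p\ge(1+\eta)p_*$, then an infinite cluster exists with positive probability.}
\end{itemize}

Hence $p_c/p_*\to1$ whenever $\ep\to0$, $\ep\ln(1/p_*)\to0$ and $\limsup p_*<1$. The distribution $P$ may vary arbitrarily with $\ep$, and $p_*$ does not depend on the dimension. The next two sections prove (a) and (b).

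\section{Absence of percolation below the threshold}

We use the scheme of Ref.~\cite{GLM}: add all very short edges, keep only paths without shortcuts, and decompose them at their heaviest vertices. The new step is to compare the whole distribution of distances with the chain sum, which loses no constant factor.

Let $\lambda^3=1/(1-\eta)$ and $\sigma=\ep\ln(2^D/p)$. We choose $\ep_0$ so that $1+\ep\le\lambda$ and $e^\sigma\le\lambda$. In this section chains are weighted with $\hat\rho=\lambda^2\rho$. Since $y\le1$ for the measure $\lambda^3\rho$, we have $y\le1/\lambda$ for $\hat\rho$.

\subsection{Chains with prescribed ends}

Consider admissible chains with end heights $h,h'$, with interior heights below $H=\min\{h,h'\}$, and with some level above $m$. Let $T(h,h',m)$ be their weight when the two ends carry only the factors $e^h$ and $e^{h'}$. Write $m_+=\max\{m,h+h'\}$. By rule (A),
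\begin{equation}
T(h,h',m)=e^{h+h'}\int_{m_+}^\infty e^{-m'}\Lambda(h,H,m')\Lambda(h',H,m')\,dm'.
\end{equation}
The function $\Lambda$ increases with its last argument and decreases with its first. With Eq.~(\ref{Lbound}), this yields
\begin{equation}
T(h,h',m-\sigma)\le e^\sigma T(h,h',m),\qquad T(h,h',m)\le(1-1/\lambda)^{-4}.
\label{Tprop}
\end{equation}

Now split such a chain at its highest interior vertex, of height $u$. Admissibility of the two parts implies every constraint except the one between the ends, and that one holds if some level exceeds $m_+$. Therefore
\begin{equation}
T(h,h',m)=e^{h+h'-m_+}+\int_0^H\Psi_u[T](m_+)\,\hat\rho(du),
\label{Trec}
\end{equation}
where
\begin{equation}
\Psi_u[T](m)=Q_1Q_2-(Q_1-T_1)(Q_2-T_2).
\end{equation}
Here $T_1=T(h,u,m)$, $T_2=T(u,h',m)$, and $Q_1,Q_2$ are their values at $m=-\infty$. The expression $\Psi$ is homogeneous of degree two, and it is nondecreasing in all four variables on $0\le T_i\le Q_i$. Writing it as $T_1Q_2+(Q_1-T_1)T_2$ and using Eq.~(\ref{Tprop}), we also get
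\begin{equation}
\Psi_u[T](m-\sigma)\le e^\sigma\,\Psi_u[T](m).
\label{Psi}
\end{equation}

\subsection{Comparison with the network}

Call two vertices \emph{close} if $t\le p$, and add to the percolated network an edge between every close pair. The enlarged network is locally finite. Consider its paths from $x$ to $x'$ whose interior vertices are lighter than both ends, and in which no two nonconsecutive vertices are close. Let $\mathcal N_n(x,x')$ be the expected number of such paths with at most $n$ edges. Splitting at the heaviest interior vertex $z$ gives
\begin{equation}
\mathcal N_{n+1}(x,x')\le\mathcal N_1(x,x')+\mathbf 1_{\{x,x'\text{ not close}\}}\int_{\kappa_z<\min\{\kappa,\kappa'\}}\mathcal N_n(x,z)\,\mathcal N_n(z,x')\,dz\,P(\kappa_z)d\kappa_z.
\label{Nrec}
\end{equation}
We claim that, for all $n$ and all $m\ge-\infty$,
\begin{equation}
\tau_n(h,h',m)\equiv\frac{\av\kappa}{p\kappa\kappa'}\int_{\text{level}>m}\mathcal N_n(x,x')\,dx'\le\lambda\,T(h,h',m).
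\label{compare}
\end{equation}

The added edges have level at most $h+h'$ and contribute at most $1/I\le\ep$ to $\tau_1$. Equation (\ref{tail}) then gives $\tau_1\le(1+\ep)e^{h+h'-m_+}$, which proves the case $n=1$.

In the last term of Eq.~(\ref{Nrec}), the pair $x,x'$ is not close and has level above $m$, so its level exceeds $m_+-\ep\ln(1/p)$. The triangle inequality gives $r_{xx'}\le2^D\max\{r_{xz},r_{zx'}\}$. One of the pairs $x,z$ and $z,x'$ thus has level above $m_+-\sigma$. By the induction hypothesis and Eq.~(\ref{Psi}),
\begin{align}
\tau_{n+1}(h,h',m)&\le(1+\ep)e^{h+h'-m_+}+\int_0^H\Psi_u[\tau_n](m_+-\sigma)\,\rho(du)\nonumber\\
&\le\lambda e^{h+h'-m_+}+\lambda^2e^\sigma\int_0^H\Psi_u[T](m_+)\,\rho(du).
\end{align}
By Eq.~(\ref{Trec}) this is at most $\lambda T$, which proves the claim. Letting $n\to\infty$, we conclude that $\tau_\infty\le C_0\equiv\lambda(1-1/\lambda)^{-4}$.

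An infinite cluster of the enlarged network contains an infinite geodesic ray, and no two nonconsecutive vertices of the ray are close. Call a vertex of the ray a \emph{record} if it is heavier than all earlier ones. There are two cases.

Suppose there is a last record $z$. Then $z$ is joined to infinitely many lighter vertices $x'$ through vertices lighter than $z$. The probability of such a connection can only grow if $x'$ is given the hidden degree $\kappa_z$. It is then at most $\mathcal N_\infty(z,x')$, because a shortest connecting path is among those counted. The expected number of such vertices $x'$ is therefore at most $C_0p\kappa_z^2/\av\kappa<\infty$, and this case has probability zero.

Suppose instead that there are infinitely many records. Successive records are joined by paths counted in $\mathcal N_\infty$, with disjoint interiors. Starting from height $h_0$, the expected number of sequences of $j$ such steps is at most
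\begin{equation}
C_0^j\int_{h_0<h_1<\dots<h_j}e^{-(h_j-h_0)/\ep}\prod_{i=1}^j\rho(dh_i).
\end{equation}
The sum over $j\ge1$ equals
\begin{equation}
C_0\int_{h_0}^\infty\exp\Big\{C_0\,\rho([h_0,h])-\frac{h-h_0}{\ep}\Big\}\rho(dh).
\end{equation}
By Eq.~(\ref{y1}), $\rho$ gives mass at most $e^2$ to every unit interval. The sum is thus finite once $1/\ep>e^2C_0$, so this case also has probability zero. This proves (a).

\section{Percolation above the threshold}

We first show that the condition $y>1$ can be met with short chains in a bounded range of heights. We then find many paths built from such chains in the network, and finally join the resulting clusters.

\subsection{Short chains suffice}

\emph{For every $\lambda>1$ there is $n_0$, independent of $\rho$, with the following property. If $y$ exceeds one somewhere for $\rho$, then $y_{\le n_0}$ exceeds one somewhere for $\lambda\rho$.}

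To prove this, assume that $y_{\le n_0}\le1$ everywhere for $\lambda\rho$, and put $a=\lambda^{1/3}$. Then $y_{\le n_0}\le1/a$ for $a^2\rho$. Let $d_j(h)$ be the $\rho$-weight of admissible chains with $j$ vertices and top at height $h$, with the factor of the top omitted. By rule (B), it is the term of order $j-1$ in $\Lambda(h,h,\infty)^2$. For $j\le n_0$ this term depends only on $y_{\le n_0}$. Equation (\ref{L}) has nonnegative coefficients, so Eq.~(\ref{Lbound}) gives
\begin{equation}
d_j(h)\le(1-1/a)^{-4}a^{-2(j-1)},\qquad j\le n_0.
\end{equation}

Cutting a chain repeatedly at its highest level produces a binary tree of subchains. Suppose the chain has more than $n_0$ vertices. Descending always into the larger half, we reach a subchain with $j$ vertices, where $n_0/2<j\le n_0$. Its internal levels are lower than the levels adjacent to it, so contracting it to its top leaves an admissible chain. We repeat the contraction until at most $n_0$ vertices remain.

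Read backwards, this procedure builds every admissible chain from one with at most $n_0$ vertices. Each vertex is either left alone or replaced by a subchain of the above size, whose vertices are treated in the same way. Weights multiply under these replacements. Let $F_i$ be the supremum over heights of the total weight of the replacements of one vertex, nested to depth at most $i$. Then $F_0=1$ and
\begin{equation}
F_{i+1}\le1+(1-1/a)^{-4}\sum_{n_0/2<j\le n_0}a^{-2(j-1)}F_i^{\,j}.
\end{equation}
For $n_0$ large enough, $F_i\le a$ implies $F_{i+1}\le a$. Consequently, $y$ for $\rho$ is at most $y_{\le n_0}$ for $a\rho$, which is below one. This proves the statement.

\subsection{Blocks and hubs}

From now on $\lambda^5=1+\eta$ and $p\ge\lambda^5p_*$. Constants $c,C>0$ depend only on $\eta$ and $D$, and $\ep$ is small in terms of them.

Since $p/\lambda^4>p_*$, the previous result shows that $y_{\le n_0}$ exceeds one somewhere for the measure $\rho/\lambda^3$. It is continuous in $H$, and we fix the first $H$ at which it equals one. By Eq.~(\ref{y1}), the measure $\rho/\lambda^3$ gives mass at most $e^2$ to each unit interval below $H$.

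Chains that reach far below $H$ contribute little. Fix the binary tree of a chain and the ordering of its heights, and integrate each level over the range allowed by rule (A). Every vertex $i$ other than the top is, at exactly one cut, the lower of the two tops. Call the higher one $\pi(i)$. Then $e^{-2H}$ times the weight is at most
\begin{equation}
e^{-2(H-h_{\rm top})}\prod_{i\ne{\rm top}}e^{-(h_{\pi(i)}-h_i)}\prod_i\lambda^{-3}\rho(dh_i).
\end{equation}
Iterating $\pi$ leads from any vertex to the top. If some height is below $H-W$, half of the exponent therefore supplies a factor $e^{-W/2}$, and the other half makes all height integrals bounded. Such chains contribute at most $Ce^{-W/2}$ to $y_{\le n_0}(H)$.

Divide the window $[H-W,H]$ into bands of width $\ep\ln2$, starting from $H$, and discard the bands of mass below $\ep^2$. The discarded mass is $O(W\ep)$. By Eq.~(\ref{norm}), this lowers $y_{\le n_0}(H)$ by $O(\ep)$ for fixed $W$. We can thus fix $W=W(\eta)$ so that the surviving chains contribute at least $\lambda^{-1/3}$.

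The highest surviving band corresponds to hidden degrees in an interval $(w,2w]$. We call its vertices \emph{hubs}. No vertex of a surviving chain has hidden degree above $2w$.

Put $b=\ln\lambda$ and raise all levels of the surviving chains by $b$. We call the resulting chains \emph{blocks}. They satisfy Eq.~(\ref{adm}) with margin $b$, and their levels are at most $2H+b$. From here on we use $p_1=p/\lambda$ and $\rho_1=\rho/\lambda$. The window has $\rho_1$-mass at most $M=\lambda^2e^2(W+1)$, and the hubs have mass at least $\ep^2$. A block gains a factor $\lambda^2$ per vertex and loses a factor $\lambda$ per edge, so the total weight of blocks is $B\ge\lambda^{5/3}e^{2H}$.

A \emph{bridge} is an edge with level in $(2H+b,2H+b+S]$, where $S$ is defined by $1-e^{-S}=\lambda^{-1/3}$. The weight of a block followed by a bridge is
\begin{equation}
\nu=B\,e^{-2H}\lambda^{-4/3}\ge\lambda^{1/3}>1.
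\end{equation}
Equation (\ref{norm}) also gives $\nu\le C$.

\subsection{A hub reaches many hubs}

We use two independent layers of edges. In the first, a pair is linked with probability $\ep Ip_1t^{-\beta}$ if $m\ge h+h'+b$, and not otherwise. For small $\ep$ this probability is at most $\lambda^{-1/2}pf(t)$, and also at most $1/t$. In the second layer a pair is linked with probability $(1-\lambda^{-1/2})pf(t)$. The union of the layers can be coupled as a subgraph of the percolated network.

In the first layer, the spatial integral of the link probability over levels in $dm$ is exactly $(p_1\kappa\kappa'/\av\kappa)e^{h+h'-m}dm$, for $m\ge h+h'+b$. The expected number of paths $z=x_0,x_1,\dots,x_j$ from a given vertex $z$ thus has density
\begin{equation}
\frac{\kappa_z}{\kappa_{x_j}}\prod_{i=1}^j\rho_1(dh_i)\prod_{l=0}^{j-1}e^{h_l+h_{l+1}-m_l}dm_l.
\label{paths}
\end{equation}

Let $K=\lceil\ln^2\ep\rceil$ and place a hub $o$ at the origin. A \emph{route} is a self-avoiding path in the first layer that starts at $o$, ends at a hub, and consists of $K+1$ bridges alternating with $K$ blocks. It has at most $n=Kn_0+1$ edges, and it satisfies Eq.~(\ref{adm}) with margin $b$. By Eq.~(\ref{paths}), the number $X$ of routes satisfies
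\begin{equation}
c\,\ep^2\nu^K\le\av X\le C\nu^K.
\label{first}
\end{equation}

For the second moment, consider an ordered pair of routes $\omega,\omega'$. An \emph{ear} is a subpath of $\omega'$ that has both ends on $\omega$, has no interior vertex on $\omega$, and is not an edge of $\omega$.

If there is no ear, $\omega'$ follows $\omega$ up to some vertex $z$ and never meets it again. Its remainder consists of part of a block, at most $K$ complete blocks with their bridges, and a final hub. Since $\kappa_z\le2w$, Eq.~(\ref{paths}) bounds the expected number of remainders by $C\nu^K$. Pairs without ears therefore contribute at most $Cn\nu^K\av X$.

Now consider an ear with $j$ edges between given vertices $x$ and $x'$. By the margin, one of its edges has $r\ge e^{b/\ep}\mu\kappa_x\kappa_{x'}$. If the ends of that edge have hidden degrees $\kappa_1,\kappa_2$, its probability is at most
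\begin{equation}
\frac1t\le e^{-b/\ep}\,\frac{\kappa_1\kappa_2}{\kappa_x\kappa_{x'}}.
\end{equation}
We integrate the other edges with Eq.~(\ref{paths}), starting from $x$ and from $x'$. The ratios of hidden degrees cancel, so the expected number of such ears is at most $jM^je^{-b/\ep}$. A final stretch of $j$ edges outside $\omega$ contributes at most $2M^j$.

There are at most $n(n+1)^n$ ways to specify the length of $\omega'$ and which of its vertices coincide with which vertices of $\omega$. Because $n=O(\ln^2\ep)$, the expected number of pairs with an ear is at most
\begin{equation}
2n(n+1)^n(2M)^ne^{-b/\ep}\av X\le e^{-b/(2\ep)}.
\label{ears}
\end{equation}

Together with Eq.~(\ref{first}), these bounds give $\av{X^2}\le Cn\ep^{-2}\av X^2$. The Paley-Zygmund inequality shows that $X\ge\av X/2$ with probability at least $c\ep^2/n$. Two distinct routes with the same endpoint form a pair with an ear, so by Eq.~(\ref{ears}) all endpoints are distinct except with probability $e^{-b/(2\ep)}$. Moreover, $\av X$ grows faster than any power of $1/\ep$. We conclude that, \emph{with probability at least $\ep^3$, the routes from a hub end at $N=\ep^{-10}$ or more different hubs.} We call such a hub \emph{rich}.

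\subsection{Joining the clusters}

Take a cube of volume $V=\mu\kappa_0^2\exp[(2H+b+S+1)/\ep]$, and let $\Xi$ be the expected number of hubs in it. We have $e^{1/\ep}\le V/(\mu w^2)\le e^{C/\ep}$. Since the hubs have $\rho_1$-mass at least $\ep^2$,
\begin{equation}
\Xi\ge\frac{\ep^2V\av\kappa}{4p_1w^2}\ge\frac{\ep^3}{8p_1}\,\frac{V}{\mu w^2}\ge\frac{\ep^3e^{1/\ep}}8.
\end{equation}
Two hubs in the cube are linked in the second layer with probability at least $q=cp(\mu w^2/V)^\beta$, and
\begin{equation}
q\,\Xi\ge c\,\ep^3(\mu w^2/V)^\ep\ge c\,\ep^3.
\end{equation}

All routes from a hub stay in a ball around it of volume $n^De^{-1/\ep}V$. Count the rich hubs whose ball lies inside the cube. Their mean number is at least $\ep^3\Xi/2$. Richness of hubs with disjoint balls is independent, so the variance is at most $\Xi+(2n)^De^{-1/\ep}\Xi^2$. By Chebyshev's inequality, there are at least $\ep^3\Xi/4$ of them with probability tending to one.

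We now use the sprinkling argument of Ref.~\cite{AKS}. Let $U$ be the number of hubs in those clusters of the first layer, restricted to the cube, that contain at least $N$ hubs. There are at most $U/N$ such clusters. If adding the second layer produces no cluster with $U/2$ hubs, they can be divided into two groups, each with at least $U/4$ hubs, with no edge between them. Given the first layer, this has probability at most
\begin{equation}
2^{U/N}e^{-qU^2/16}.
\end{equation}
When $U\ge\ep^3\Xi/4$ we have $qU\ge c\ep^6\gg1/N$ and $qU^2\to\infty$, so this probability tends to zero. Hence, except with a probability $u_0$ that tends to zero with $\ep$ uniformly in $P$ and $p$, the cube contains a connected set with at least $Z=\ep^3\Xi/8$ hubs. In that case we call the cube good and select one such set. Note that $qZ^2\ge c\ep^{12}e^{1/\ep}$.

The last step is a standard renormalization for long-range percolation~\cite{NS,DGT}. Let $J=4^D$, and form each cube of generation $k+1$ from $J$ cubes of generation $k$. Call it good if at most one of these is bad and the selected sets of any two good ones are joined by an edge. Its selected set is their union. A good cube of generation $k$ then has a connected selected set with at least $Z(J-1)^k$ hubs.

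Disjoint cubes are independent, and so are the edges between them. The probability $u_k$ that a cube is bad therefore obeys
\begin{equation}
u_{k+1}\le J^2u_k^2+J^2\exp\big[-qZ^2(J-1)^{2k}J^{-\beta(k+1)}\big].
\end{equation}
Since $(J-1)^2/J^\beta\ge9/8$, induction gives $u_k\le2^{-k}/(4J^2)$ for small $\ep$. Thus $\sum_ku_k<1$, and with positive probability a fixed nested sequence of cubes is good in every generation. The union of their selected sets is infinite and connected. This proves (b).

\section{Percolation in scale-free clustered networks}

We first recover the classical condition. Suppose that $R=p\av{\kappa^2}/\av\kappa<1$. Equations (\ref{Y}) and (\ref{norm}) give $\sum_{j\ge1}y^j=e^{-2H}Y(\infty,H)\le\sum_{j\ge1}R^j$, so $y\le R$. Hence we always have
\begin{equation}
p_*\ge\frac{\av\kappa}{\av{\kappa^2}}=\frac{\av k}{\av{k(k-1)}}.
\label{MRbound}
\end{equation}
For a fixed distribution of finite variance, $y_1(\sqrt\ep)\to p\av{\kappa^2}/\av\kappa$, so Eq.~(\ref{MRbound}) becomes an equality as $\ep\to0$. For a power law with $\gamma<3$, the term $y_1$ is unbounded and $p_*=0$, in agreement with Refs.~\cite{SB,DHH}.

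At $\gamma=3$ the measure $\rho$ is uniform, $\rho(dh)=\delta\,dh$. Insert a constant $\bar y<1$ in the right-hand side of Eq.~(\ref{closed}). As $H\to\infty$, the result increases to
\begin{equation}
\frac{\delta}{(1-\bar y)^2}\int_0^\infty\frac{e^{-2s}\,ds}{(1-\bar y+\bar ye^{-2s})^2}=\frac{\delta}{2(1-\bar y)^3}.
\label{const}
\end{equation}
The function $2\bar y(1-\bar y)^3$ has maximum $27/128$, attained at $\bar y=1/4$. If $\delta\le27/128$, the constant $1/4$ is not increased by the equation, so $y\le1/4$.

Conversely, Eq.~(\ref{closed}) is invariant under translations of the heights and monotone in $\rho$. For uniform $\rho$ this makes $y$ nondecreasing in $H$. If $y\le1$, monotone convergence shows that its limit $\bar y$ satisfies $\delta=2\bar y(1-\bar y)^3$. The critical value is therefore exactly $\delta=27/128$.

The same value applies to any fixed density with $P(\kappa)\sim A\kappa^{-3}$. Put $p=\delta\ep\av\kappa/A$. Above a large fixed hidden degree, the density of $\rho$ is within an arbitrarily small relative error of $\delta$. The remaining part of $\rho$ has mass $O(\ep)$. It can be dropped when bounding $y$ from below, and it adds only $O(\ep)$ to Eq.~(\ref{const}) at $\bar y=1/4$. Since $\ep\ln(1/p)\to0$, the Theorem gives
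\begin{equation}
p_c=\Big(\frac{27}{128}+o(1)\Big)\frac{\av k}{A}\,(\beta-1).
\end{equation}
For the pure power law $P(\kappa)=2\kappa_0^2\kappa^{-3}$ we have $\av k=2\kappa_0$, and
\begin{equation}
p_c=\Big(\frac{27}{64}+o(1)\Big)\frac{\beta-1}{\av k}.
\label{result}
\end{equation}

These networks belong to the weak transitivity class of Ref.~\cite{SB}. For the pure power law, Eq.~(\ref{clust}) reads $c(\kappa)\le8\ep\kappa_0/\kappa$. Given the degree $k$, the hidden degree has density proportional to $\kappa^{k-3}e^{-\kappa}$ on $[\kappa_0,\infty)$. The conditional mean of $1/\kappa$ is at most $1/\kappa_0$, and an integration by parts shows that it is at most $1/(k-3)$ for $k\ge4$. Thus
\begin{equation}
\bar c(k)\le\frac{\ep\max\{12\av k,16\}}{k-1}\qquad\text{for all }k\ge2.
\end{equation}
This means that \emph{at $\gamma=3$, clustering far inside the weak transitivity class produces a finite threshold, whose value is given by Eq.~(\ref{result}).} The condition of Ref.~\cite{SB}, derived for a nongeometric ensemble, therefore does not extend to all weakly clustered networks.

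Finally, take a pure power law with exponent $\gamma=3+\zeta\ep$, where $\zeta\ge0$. Then $\rho(dh)=\delta e^{-\zeta h}dh$ with $\delta=p(\gamma-2)\kappa_0/\ep$. The critical value $\delta_*(\zeta)$ of Eq.~(\ref{closed}) depends on $\zeta$ alone. For fixed $\zeta$ and $\kappa_0$, the Theorem yields the scaling form
\begin{equation}
p_c=(1+o(1))\,\frac{\beta-1}{\kappa_0}\;\delta_*\!\Big(\frac{\gamma-3}{\beta-1}\Big).
\end{equation}
Monotonicity in $\rho$ and Eq.~(\ref{MRbound}) give $\delta_*(\zeta)\ge\max\{27/128,\zeta\}$. Both bounds are attained in the limits. A uniform measure with $\delta>27/128$ makes $y$ exceed one at a finite height, so $\delta_*\to27/128$ as $\zeta\to0$. Evaluating $y_1$ at $H=\zeta^{-1/2}$ shows that $\delta_*/\zeta\to1$ as $\zeta\to\infty$, which is the Molloy-Reed value. Hence \emph{weak geometric clustering changes the threshold at leading order when $\gamma-3$ is at most of order $\beta-1$.}

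\section{Conclusions}

We have obtained a percolation condition for weakly clustered geometric networks and proved that it is asymptotically exact from both sides. It allows overlapping triangles and loops of any length, and it needs no assumption on the degrees beyond a finite mean. The second moment of the degrees enters through a flow in which hubs screen much lighter vertices. At $\gamma=3$ this screening balances the logarithmic divergence of the second moment, and the threshold is the value of $p$ at which the flow loses its fixed point.

The result has limits. It is exact only as $\beta\to1$, and it does not give the size of the giant component. Part (a) of the Theorem excludes thresholds exponentially small in $1/(\beta-1)$, such as those produced by very large mean degrees. It also concerns infinite networks: in a finite sample, the screening term in Eq.~(\ref{flow}) matters only when $(\beta-1)\ln(\kappa_{\max}/\kappa_0)$ is of order one or larger. Finding the exact threshold at fixed $\beta$ remains open.

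\end{document}
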